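\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title{The critical exponent for tameness in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every semisimple complex Lie group we determine, up to a power of the
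logarithm, which growth conditions force a discrete subset to be tame.
The critical exponent is the exponent of volume growth.
For $SL_n(\C)$ it equals $2n(n-1)$.
\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} call a discrete subset of $\C^n$ ($n\ge2$)
``tame'' if some holomorphic automorphism carries it onto an arithmetic
progression. Winkelmann \cite{W3} found an equivalent condition which makes
sense on every complex manifold. (Discrete subsets are always assumed to be
closed, and automorphisms are biholomorphic self-maps.)

\begin{definition}\label{def-tame}
An infinite discrete subset $D$ of a complex manifold $X$ is {\em tame} if,
given an exhaustion function $\rho$ on $X$ and positive numbers $\zeta(x)$
($x\in D$), one can find an automorphism $\phi$ of $X$ with
$\rho\circ\phi\ge\zeta$ on $D$.
\end{definition}

He proved that every sufficiently sparse sequence in a semisimple complex Lie
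group is tame, and that in $SL_n(\C)$ any two tame sequences are
equivalent, i.e., related by an automorphism.

Our aim is to determine how sparse a sequence has to be.

Let $S\ne\{1\}$ be a connected semisimple complex Lie group, realized in any
way as a subgroup of some $SL_N(\C)$. We fix a matrix norm and a Haar measure
on $S$, and write
\[
B_r=\{x\in S:\|x\|\le r\},\qquad n_D(r)=\#(D\cap B_r),\qquad
\alpha=\lim_{r\to\infty}\frac{\log\vol(B_r)}{\log r}.
\]
The number $\alpha$ is rational and can be read off from the roots and weights
(lemma~\ref{volume}).

\begin{theorem}\label{main}
Let $S$ be as above.
\begin{enumerate}
\item
An infinite discrete subset $D\subset S$ is tame if
$n_D(r)=O(r^\alpha(\log r)^a)$ for some $a<1$.
\item
For every $A>\dim S+\rk S$ there is a non-tame infinite discrete subset
$D\subset S$ with $n_D(r)=O(r^\alpha(\log r)^A)$.
\end{enumerate}
For $S=SL_n(\C)$ in its standard representation we have $\alpha=2n(n-1)$,
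and $(ii)$ holds for every $A>n^2$.
\end{theorem}

Thus $\alpha$ is the optimal exponent, and growth somewhat faster than
$r^\alpha$ still implies tameness. We do not determine the optimal power
of the logarithm.

\section{Comparison with earlier results}

Following \cite{W3}, a sequence of positive numbers $R_k$ is called a
``threshold sequence'' if every infinite discrete set with $n_D(R_k)<k$ for
all $k$ is tame. The earlier results closest to ours are these:
\begin{enumerate}
\item
An infinite discrete set $D\subset\C^n$ is tame if
$\sum_{x\in D\setminus\{0\}}\|x\|^{-(2n-2)}<\infty$.
\item
Threshold sequences exist for semisimple groups, for linear algebraic groups
of dimension at least two without non-trivial characters, and for
positive-dimensional quotients of semisimple groups by connected reductive
subgroups.
\item
On all these manifolds every injective map between tame sets extends to an
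automorphism.
\item
Every semisimple complex Lie group contains non-tame discrete sets.
\end{enumerate}

(For $(i)$ see \cite{W2}; the preprint version of \cite{W3} quotes it with the
exponent $2n-1$. The three cases of $(ii)$ are due to Winkelmann \cite{W3},
\cite{W4} and Dvorsky \cite{D}. These are existence statements without a
growth rate. Statement $(iii)$ is proved for $SL_n(\C)$ in \cite{W3} and in
general in \cite{W4}, \cite{D}. For $(iv)$ see \cite{W1}, \cite{W3}.)

Along with theorem~\ref{main} we obtain the following:
\begin{enumerate}
\item
Convergence of $\sum_{x\in D}\|x\|^{-s}$ is a sufficient condition for
tameness in $S$ if and only if $s\le\alpha$ (corollary~\ref{sharp}).
\item
$R_k=k^\beta$ is a threshold sequence for $S$ if and only if
$\beta\ge1/\alpha$ (corollary~\ref{sharp}).
\item
Any two sequences of distinct points of $S$ whose norms grow at least like
$k^{1/\alpha}$ are equivalent. This fails for every smaller exponent
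(corollary~\ref{sharp}).
\item
It is enough to control the growth of $D$ along one rational ray of the Weyl
chamber (theorem~\ref{ray}). Hence, if $\rk S\ge2$, there are large regions
of $S$ in which every infinite discrete set is tame, whatever its growth
(corollaries~\ref{cone} and~\ref{halves}).
\item
In $\C^n$ the condition $n_D(r)=O(r^{2n}(\log r)^a)$ implies tameness for
$a<1$, but not for $a>n+1$ (proposition~\ref{cn}).
\end{enumerate}

The proofs in \cite{W2}, \cite{W3} choose a projection at random such that the
image of $D$ is discrete. We keep the random choice, but do not require a
discrete image. Instead we use shears to remove the points of $D$ from a
given compact set, one at a time. The difficulty is to prevent other points of
$D$ from entering. This leads to a problem about polynomials in one variable,
which is solved in section~\ref{sect-poly}.

\section{Preparations}

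We write $f\ll g$ if $f\le cg$ for a constant $c$ which depends only on the
data fixed at that point, and $f\asymp g$ if $f\ll g\ll f$.

Let $K$ be a maximal compact subgroup of $S$. Our results do not depend on the
choice of the matrix norm. We use the operator norm of a $K$-invariant
Hermitian product on $V=\C^N$, and we fix an orthogonal decomposition
$V=\bigoplus V_j$ into irreducible $S$-modules.

Let $\fa$ be a maximal abelian subspace of $i\Lie(K)$. We choose a system of
positive roots, with closed Weyl chamber $\fa^+$ and maximal unipotent
subgroup $U$. For $x\in S$ there is a unique $H(x)\in\fa^+$ with
$x\in K\exp(H(x))K$. We need two standard facts.

First, the operator norm of $x$ in the irreducible representation of highest
weight $\lambda$ (with a $K$-invariant Hermitian product) is
\begin{equation}\label{norm}
\|x\|_\lambda=e^{\lambda(H(x))}.
\end{equation}
The highest weights span $\fa^*$. Hence $H(cxc')-H(x)$ is bounded, uniformly in
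$x$, when $c,c'$ vary in a compact set.

Second, the image of the Haar measure under $x\mapsto H(x)$ has density
$\prod_{\beta>0}\sinh^2\beta(H)$ up to a constant factor, the product being
taken over the positive roots (\cite{H}, Ch.~I, Theorem~5.8).

For $H\in\fa^+$ we define
\[
\delta(H)=2\sum_{\beta>0}\beta(H),\qquad \chi(H)=\log\|\exp H\|.
\]
A {\em direction} is a non-zero element $\nu\in\fa^+$ of the coroot lattice.
It defines a homomorphism $\C^*\to S$, $t\mapsto t^\nu=\exp((\log t)\nu)$.

\begin{lemma}\label{volume}
Let $\nu$ be a direction and let $C\subset S$ be compact. Then for $r\ge2$
\[
\vol(Cr^\nu C)\ll r^{\delta(\nu)},\qquad
\vol(C\cap r^{-\nu}Cr^\nu)\ll r^{-\delta(\nu)}.
\]
Furthermore $\alpha$ is the maximum of $\delta/\chi$ on
$\fa^+\setminus\{0\}$, this maximum is attained at a direction, and
$\vol(B_r)\ll r^\alpha(\log r)^{\rk S-1}$.
\end{lemma}

\begin{proof}
We may enlarge $C$ such that $C=C^{-1}$ and such that $C$ contains $K$ and
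$K\exp(O)$, where $O$ is a non-empty open set which is relatively compact in
the interior of $\fa^+$. Put $z=r^\nu$. The two facts above yield
$\vol(CzC)\asymp r^{\delta(\nu)}$.

The set of pairs $(b,y)$ with $b\in C^2$ and $y\in bzC^2$ has measure
$\vol(C^2)^2$. If $y=czc'$ with $c,c'\in C$, this set contains $(b,y)$ for all
$b\in c(C\cap zCz^{-1})$. Therefore
\[
\vol(CzC)\,\vol(C\cap zCz^{-1})\le\vol(C^2)^2 .
\]
Since conjugation preserves the Haar measure, the second estimate follows.

The function $\chi$ is the maximum of the weights of $V$ and is positive
outside the origin. Thus $\{H\in\fa^+:\chi(H)\le1\}$ is a compact rational
polytope. The maximum $\alpha_0$ of $\delta$ on this polytope is attained at a
vertex, and a multiple $\nu_0$ of this vertex is a direction. Since
$\|x\|\ll r^{\chi(\nu_0)}$ on $Cr^{\nu_0}C$, we obtain
\[
r^{\alpha_0}\ll\vol(B_r)\ll
\int_{H\in\fa^+,\ \chi(H)\le\log r}e^{\alpha_0\chi(H)}\,dH
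\ll r^{\alpha_0}(\log r)^{\rk S-1}.
\]
In particular the limit defining $\alpha$ exists and equals $\alpha_0$.
\end{proof}

Every direction can be followed by a polynomial curve inside $U$:

\begin{lemma}\label{curve}
For every direction $\nu$ there are a polynomial map $u:\C\to U$ with $u(0)=1$
and a compact set $C\subset S$ such that $u(t)\in C|t|^\nu C$ whenever
$|t|\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\C[[t^{-1}]]$ and $\mathcal K=\C((t^{-1}))$. We use the
following special case of a theorem of Mirkovi\'c and Vilonen (\cite{MV},
Theorem~3.2(a), with the closure relations recalled in \S2 there):

{\em If $\nu$ belongs to the coroot lattice, then the double coset
$S(\mathcal O)t^\nu S(\mathcal O)$ meets $U(\mathcal K)$.}

We have $\mathcal K=\C[t]+\mathcal O$. Induction along a central series of $U$
gives $U(\mathcal K)=U(\C[t])U(\mathcal O)$. Hence the double coset contains an
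element $u\in U(\C[t])$. Replacing $u$ by $u(0)^{-1}u$, we achieve $u(0)=1$.

The maximal degree in $t$ of the entries of a matrix is not changed by
multiplication with matrices which are invertible over $\mathcal O$. Thus in
the representation of highest weight $\lambda$ the polynomial $u$ has degree
$\lambda(\nu)$, and $\|u(t)\|_\lambda\asymp|t|^{\lambda(\nu)}$ for $|t|\ge1$.
By \eqref{norm} the difference $H(u(t))-(\log|t|)\nu$ is bounded.
\end{proof}

\section{Polynomials avoiding prescribed values}\label{sect-poly}

Let $\omega$ be the measure on $\C^*$ with density $|t|^{-2}$ with respect to
area. It is invariant under multiplication by non-zero constants.

\begin{proposition}\label{poly}
There is an absolute constant $c$ with the following property.
Let $W\ge2$ and $0<\eta\le\frac12$. Let finitely many points $z_i$ of the closed
unit disc (not necessarily distinct) and compact sets $E_i\subset\C^*$ be given
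such that
\[
\sum_i\omega(E_i)\le W,\qquad\sum_{|z_i|<\eta}\omega(E_i)\le10^{-4}.
\]
Then there is a polynomial $Q$, bounded by $1$ on the unit disc, with
$Q(z_i)\notin E_i$ for all $i$ and
\[
\log|Q(0)|\ge-c\sqrt W\log(W/\eta).
\]
\end{proposition}

This is a relative of the complex plank problem of Ball \cite{B}. The idea of
maximizing a product of distances to hyperplanes comes from work on that
problem (see \cite{OM}, \cite{GKP}). The idea of selecting a Hermitian norm by
an extremal problem for the determinant is familiar from Lewis \cite{L}.

\begin{proof}
{\em Step 1: Reduction to discs.}
For small $s>0$ choose a maximal $s$-separated subset of $E_i$. The closed
discs of radius $s$ around its points $t$ cover $E_i$. The open discs of radius
$s/2$ are disjoint, lie in the $s$-neighbourhood of $E_i$, and have
$\omega$-measure at least $\pi s^2/(4|t|^2)$, because $|t|^{-2}$ is
subharmonic. After repeating the points $z_i$ and renumbering, we may therefore
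assume that $E_i=\{t:|t-t_i|\le s_i\}$, where the numbers $w_i=s_i^2/|t_i|^2$
satisfy
\[
0<w_i\le\frac1{36},\qquad\sum_iw_i\le2W,\qquad\sum_{|z_i|<\eta}w_i\le10^{-3}.
\]

{\em Step 2: Choice of a norm.}
Let $m=\lceil\sqrt W\rceil$ and let $\mathcal H$ be the space of polynomials of
degree less than $m$, with the Hermitian product
\[
\langle Q,Q\rangle=\frac m{2\pi}\int_0^{2\pi}|Q(e^{i\varphi})|^2\,d\varphi .
\]
Note that $|Q(z)|^2\le\langle Q,Q\rangle$ for $|z|\le1$. Define
$e_i\in\mathcal H$ by $Q(z_i)=\langle Q,e_i\rangle$. A positive definite
operator $P$ on $\mathcal H$ defines a norm by
$\|Q\|^2=\langle P^{-1}Q,Q\rangle$. With respect to this norm, evaluation at
$z_i$ has norm $\kappa_i=\langle Pe_i,e_i\rangle^{1/2}>0$.

Put $\Lambda=2000W$ and choose a non-decreasing $C^1$-function
$\psi:\R\to[0,2\log\Lambda+2]$ with $\psi'=1$ on $[0,2\log\Lambda]$. Consider
\[
\Theta(P)=\tr P-\log\det P+
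1000\sum_{|z_i|\ge\eta}w_i\,\psi\Big(\log\frac{\kappa_i^2}{|t_i|^2}\Big).
\]
Since $\tr P-\log\det P$ is an exhaustion function on the positive definite
operators, $\Theta$ has a minimum. From now on $P$ is a point where it is
attained. Differentiating in the direction of the operator
$\langle\,\cdot\,,Q\rangle Q$, we find
\begin{equation}\label{critical}
\|Q\|^2=\langle Q,Q\rangle+
1000\sum_{|z_i|\ge\eta}w_i\,\psi'\Big(\log\frac{\kappa_i^2}{|t_i|^2}\Big)
\frac{|Q(z_i)|^2}{\kappa_i^2}\qquad\forall Q\in\mathcal H.
\end{equation}
In particular $|Q|\le\|Q\|$ on the unit disc.

{\em Step 3: Evaluation at the origin.}
Let $\kappa$ be the norm of $Q\mapsto Q(0)$. From
$\Theta(P)\le\Theta(\mathrm{id})$ we get $\log\det P^{-1}\ll W\log W$. The
smallest eigenvalue of $P^{-1}$ therefore provides a polynomial $Q_0$ with
$\langle Q_0,Q_0\rangle=1$ and $\log\|Q_0\|\ll\sqrt W\log W$.

Let $Q_1$ be obtained from $Q_0$ by cancelling all linear factors $z-\xi$ with
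$|\xi|<\eta/2$. Then $|Q_1(z)|\le(2/\eta)^m|Q_0(z)|$ for $|z|\ge\eta$. Only
such points $z$ occur in \eqref{critical}. Hence
$\|Q_1\|\le(2/\eta)^m\|Q_0\|$. On the unit circle a cancelled factor has
modulus at most $3/\eta$, and any other factor $z-\xi$ has modulus at most
$3|\xi|/\eta$. Thus
\[
m^{-1/2}\le\max_{|z|=1}|Q_0(z)|\le(3/\eta)^m|Q_1(0)|.
\]
Since $\kappa\ge|Q_1(0)|/\|Q_1\|$, we conclude that
\begin{equation}\label{kappa}
-\log\kappa\ll\sqrt W\log(W/\eta).
\end{equation}

{\em Step 4: Choice of $Q$.}
Let $I$ be the set of indices with $|t_i|\le\kappa_i$, and let $I_1$ consist of
those $i\in I$ with $|z_i|\ge\eta$ and $\kappa_i\le\Lambda|t_i|$. With
$a_i=8s_i^2/\kappa_i^2$ we define a plurisubharmonic function on $\mathcal H$ by
\[
f(Q)=\sum_{i\in I}a_i\log\Big|1-\frac{Q(z_i)}{t_i}\Big|
+\sum_{i\in I_1}a_i\operatorname{Re}\frac{Q(z_i)}{t_i}.
\]
We claim that $f(Q)\le1/32$ if $\|Q\|\le1$. We have
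$\log|1-w|+\operatorname{Re}w\le|w|^2/2$ for all $w\in\C$. By \eqref{critical}
the indices in $I_1$ therefore contribute at most
\[
4\sum_{i\in I_1}w_i|Q(z_i)|^2/\kappa_i^2\le0.004 .
\]
Since $\log|1-w|\le|w|$, an index $i\in I\setminus I_1$ contributes at most
$a_i\kappa_i/|t_i|=8w_i|t_i|/\kappa_i$. This is at most $8w_i$ if $|z_i|<\eta$,
and at most $8w_i/\Lambda$ otherwise. These contributions add up to at most
$0.016$, which proves the claim.

Now let $Q$ be a point of the closed unit ball of $\|\cdot\|$ at which the upper
semicontinuous function
\[
\Psi(Q)=f(Q)+\frac{|Q(0)|}{2\kappa}-\|Q\|^2
\]
is maximal. There is a $Q_2$ with $\|Q_2\|=1/4$ and $|Q_2(0)|=\kappa/4$. As
$f(0)=0$, we have $f(e^{i\varphi}Q_2)\ge0$ for some $\varphi$. Hence
$\Psi(Q)\ge1/16$, and by the claim
\[
\frac{|Q(0)|}{2\kappa}-\|Q\|^2\ge\frac1{32}.
\]
It follows that $\|Q\|<1/2$ and $|Q(0)|\ge\kappa/16$. In view of \eqref{kappa}
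it only remains to show that $Q(z_i)\notin E_i$.

If $i\notin I$, then $|Q(z_i)|<|t_i|/2$, which suffices. Let $i\in I$ and
$\varrho=|Q(z_i)-t_i|$. Then $\varrho>0$, because $\Psi(Q)$ is finite. Assume
$\varrho\le s_i$, and put $R=e\varrho/\kappa_i$. Then $R\le e/6<1/2$. Choose
$Q_3$ with $\|Q_3\|=1$ and $Q_3(z_i)=\kappa_i$. We compare $\Psi(Q)$ with the
mean of $\Psi$ over the circle $Q+Re^{i\varphi}Q_3$, which lies in the unit
ball. By Jensen's formula the $i$-th logarithmic term increases by $a_i$. The
term $-\|Q\|^2$ decreases by $R^2$. All other terms are plurisubharmonic and do
not decrease. But
\[
a_i-R^2\ge(8-e^2)s_i^2/\kappa_i^2>0,
\]
contradicting the choice of $Q$.
\end{proof}

\section{A criterion for tameness}

In this section $X$ is either $S$ or $\C^n$ (with the Euclidean norm), and
$B_r=\{x\in X:\|x\|\le r\}$.

Let $D\subset X$ be a finite or infinite discrete set, let $r>0$, let
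$M\supset B_r$ be compact and let $p\in(D\cap M)\setminus B_r$. We consider
pairs $(s,\ell)$, where $(s_t)_{t\in\C}$ is a holomorphic family of
automorphisms of $X$ with $s_0=\mathrm{id}$, and $\ell$ is a holomorphic
function with $\ell\circ s_t=\ell$ for all $t$. (The $s_t$ need not form a
group.) For $x\in D$ let
\[
E_x=\{t\in\C:x\in s_t(M)\}.
\]
Given $t_0\ge1$, we define for $L\ge1$ and $0<\eta\le\infty$
\[
W(L,\eta)=\sum_{\substack{x\in D\setminus\{p\}\\|\ell(x)-\ell(p)|<\eta}}
\omega\big(\{t\in E_x:t_0\le|t|\le e^L\}\big).
\]

\begin{definition}\label{def-adapted}
The pair $(s,\ell)$ is {\em adapted} to $(D,r,M,p)$ if
\begin{enumerate}
\item
$\ell(p)\ne0$, and $|\ell(y)|<|\ell(p)|$ for all $y\in B_r$,
\item
$E_p$ is bounded, and $\ell(x)\ne\ell(p)$ for all $x\in D\setminus\{p\}$,
\item
for some $t_0\ge1$ and some $b<2$ there are arbitrarily large $L$ with
$W(L,\infty)\le L^b$ and $W(L,L^{-3})\le10^{-4}$.
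\end{enumerate}
We call $D$ {\em removable} if there is an adapted pair for every choice of
$r$, $M$ and $p$.
\end{definition}

\begin{lemma}\label{fatou}
Let $(s,\ell)$ depend measurably on a parameter in a space of positive measure.
Assume that $(i)$ and $(ii)$ hold almost everywhere, and that for some $t_0$
and some $a\in[0,1[$
\begin{equation}\label{means}
\int W(L,\infty)\ll L^{1+a},\qquad\int W(L,\eta)\ll\eta L^{1+a}
\qquad(L\ge1,\ 0<\eta\le1).
\end{equation}
Then almost all of these pairs are adapted.
\end{lemma}

\begin{proof}
The functions $L^{-1-a}W(L,\infty)+L^{2-a}W(L,L^{-3})$ ($L\in\N$) have bounded
integrals. By Fatou's lemma their lower limit is finite almost everywhere. This
gives $(iii)$ with any $b\in\,]1+a,2[$.
\end{proof}

\begin{proposition}\label{one-point}
Assume that there is a pair adapted to $(D,r,M,p)$. Then there are
automorphisms $h$ of $X$, with $h$ and $h^{-1}$ arbitrarily close to the
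identity on $B_r$, such that
\[
D\cap h(M)\subset(D\cap M)\setminus\{p\}.
\]
\end{proposition}

\begin{proof}
Put $w=\ell/\ell(p)$. For every polynomial $F$ the ``shear''
\[
h(y)=s_{F(w(y))}(y)
\]
is an automorphism, with inverse $x\mapsto s_{F(w(x))}^{-1}(x)$. Thus
\begin{equation}\label{hit}
x\in h(M)\iff F(w(x))\in E_x .
\end{equation}

Choose $0<q<1$ and $Z\ge1$ such that $|w|\le q$ on $B_r$ and $|w-1|\le Z$ on
$M$. Then $|w(x)-1|\le Z$ whenever $E_x$ is not empty. For every $R$ only
finitely many $E_x$ meet the disc $\{|t|\le R\}$, because
$\bigcup_{|t|\le R}s_t(M)$ is compact. Let $D_0$ be the finite set of all
$x\in D\setminus\{p\}$ for which $E_x$ meets $\{|t|\le t_0\}$. Due to $(ii)$
there is a polynomial $\Pi$ with $\Pi(1)=1$ which vanishes on $w(D_0)$.

Let $L$ be a large number as in $(iii)$, where we may assume $b\ge1$. Define
\[
F_0(z)=(z/\sqrt q)^k\,\Pi(z),\qquad k=\lfloor\eps L\rfloor .
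\]
Here $\eps>0$ is fixed and so small that, for large $L$, we have $|F_0|\le e^L$
on $\{|z-1|\le Z\}$. We apply proposition~\ref{poly} to the points and compact
sets
\[
\frac{w(x)-1}Z,\qquad\frac1{F_0(w(x))}\,\{t\in E_x:|t|\le e^L\},
\]
where $x$ runs through those finitely many elements of
$D\setminus(D_0\cup\{p\})$ for which $F_0(w(x))\ne0$ and $E_x$ meets
$\{|t|\le e^L\}$. Its hypotheses hold with $W=L^b$ and
$\eta=L^{-3}/(Z|\ell(p)|)$. Since $b<2$, the resulting polynomial $Q$ satisfies
$|Q(0)|\ge e^{-o(L)}$. We set
\[
F(z)=F_0(z)\,Q\big((z-1)/Z\big).
\]

As $L\to\infty$, we have $|F\circ w|\ll q^{k/2}\to0$ on $B_r$. Hence $h$ and
$h^{-1}$ tend to the identity there. On the other hand
$|F(1)|\ge q^{-k/2}e^{-o(L)}\to\infty$. Since $E_p$ is bounded, $p\notin h(M)$
for large $L$.

The points of $D_0$ are fixed by $h$. So they belong to $h(M)$ only if they
belong to $M$.

Finally let $x$ be any other point of $D$ with $E_x$ not empty. Then
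$0\notin E_x$ and $|F(w(x))|\le e^L$. Together with the choice of $Q$ this
shows $F(w(x))\notin E_x$. By \eqref{hit} we have $x\notin h(M)$.
\end{proof}

\begin{corollary}\label{all-points}
Let $D$ be removable, let $r>0$ and let $M\subset X$ be compact. Then there are
automorphisms $h$, with $h$ and $h^{-1}$ arbitrarily close to the identity on
$B_r$, such that $D\cap h(M)\subset B_r$.
\end{corollary}

\begin{proof}
Choose $r'>r$ with $D\cap B_{r'}=D\cap B_r$. We apply the proposition to $r'$
and $M\cup B_{r'}$, replace $M$ by the image of this set, and repeat. Each step
lowers the number of points of $(D\cap M)\setminus B_{r'}$. So the number of
steps is bounded in advance. If all the automorphisms used and their inverses
are close enough to the identity on $B_{r'}$, their composition has the
required properties.
\end{proof}

\begin{proposition}\label{criterion}
Assume that every finite subset of $X$ is removable. Then every removable
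infinite discrete subset $D$ with $0\notin D$ is tame.
\end{proposition}

\begin{proof}
We use the standard back-and-forth construction. It suffices to find, for a
given $\zeta:D\to\R^+$, an automorphism $\phi$ with $\|\phi(x)\|\ge\zeta(x)$ on
$D$. We construct automorphisms $\phi_k$ and numbers $r_k,R_k$ increasing to
infinity such that
\begin{enumerate}
\item $\|\phi_k(y)\|<R_k$ for $y\in B_{r_k}$,
\item $\|\phi_k(x)\|>R_k$ for $x\in D\setminus B_{r_k}$,
\item $\|\phi_k(x)\|>\zeta(x)$ for $x\in D\cap B_{r_k}$,
\item $\|\phi_{k+1}-\phi_k\|<2^{-k}$ on $B_{r_k}$, and
$\|\phi_{k+1}^{-1}-\phi_k^{-1}\|<2^{-k}$ on $B_{R_k}$.
\end{enumerate}
We start with $\phi_0=\mathrm{id}$ and $0<r_0<R_0$ so small that
$D\cap B_{R_0}$ is empty.

Given $\phi_k$, choose $r_{k+1}>r_k+1$ such that $\|\phi_k^{-1}\|<r_{k+1}$ on
$B_{R_k}$. By $(ii)$ the finite set
$\phi_k\big((D\cap B_{r_{k+1}})\setminus B_{r_k}\big)$ does not meet $B_{R_k}$.
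By corollary~\ref{all-points} it can be moved out of any given compact set by
an automorphism $\psi$ with $\psi^{\pm1}$ arbitrarily close to the identity on
$B_{R_k}$. Thus we can arrange that $\phi'=\psi\circ\phi_k$ satisfies $(iv)$ in
place of $\phi_{k+1}$, that $\|\phi'\|>\zeta$ on $D\cap B_{r_{k+1}}$, and that
$\phi'^{-1}(B_{R_k})\subset B_{r_{k+1}}$.

Next choose $R_{k+1}>R_k+1$ such that $\|\phi'\|<R_{k+1}$ on $B_{r_{k+1}}$.
Corollary~\ref{all-points}, now applied to $D$, gives an automorphism $h$ with
\[
D\cap h\big(\phi'^{-1}(B_{R_{k+1}})\big)\subset B_{r_{k+1}} .
\]
Then $\phi_{k+1}=\phi'\circ h^{-1}$ satisfies $(ii)$. It satisfies $(i)$,
$(iii)$ and $(iv)$ if $h^{\pm1}$ are close enough to the identity on
$B_{r_{k+1}}$.

By $(iv)$ both $\phi_k$ and $\phi_k^{-1}$ converge locally uniformly. The
limits are inverse to each other, and by $(iii)$ the automorphism
$\phi=\lim\phi_k$ is as required.
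\end{proof}

\section{Generic shears on semisimple groups}

We fix a direction $\nu$ and a curve $u$ as in lemma~\ref{curve}.

\begin{lemma}\label{spread}
Let $C\subset S$ be compact and $p\in S$. Let $v\in V$ be a $U$-fixed vector
which has a non-zero component in every $V_j$. Define
\[
A(x,t)=\{g\in C:xgu(t)^{-1}\in C\}.
\]
Then there is a number $t_0\ge3$ such that, uniformly for $x\in S$, $|t|\ge t_0$
and $\sigma>0$,
\begin{align*}
\vol A(x,t)&\ll|t|^{-\delta(\nu)},\\
\vol\{g\in A(x,t):\|xgv-pgv\|\le\sigma\}&\ll\sigma^2|t|^{-\delta(\nu)}.
\end{align*}
\end{lemma}

\begin{proof}
Write $u(t)=c_1zc_2$, where $z=|t|^\nu$ and $c_1,c_2$ belong to a fixed compact
set. The substitution $\gamma=gc_2^{-1}$ maps $A(x,t)$ into
\[
A_{C'}=\{\gamma\in C':x\gamma z^{-1}\in C'\}
\]
for a fixed compact set $C'$. If $\gamma_0\in A_{C'}$, then
$\gamma_0^{-1}A_{C'}\subset C''\cap z^{-1}C''z$ with $C''=C'^{-1}C'$. Hence
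lemma~\ref{volume} gives
\begin{equation}\label{small}
\vol(A_{C'})\ll|t|^{-\delta(\nu)}
\end{equation}
for every fixed compact set $C'$. This proves the first estimate.

For the second one we project onto a summand $V_j$ on which $\nu$ acts
non-trivially. So we may assume that $v$ is a non-zero $U$-fixed vector of this
$V_j$. Put $v_1=c_1^{-1}v$ and $v_2=c_2v$. These vectors stay in a compact
subset of $V_j\setminus\{0\}$, and $u(t)v=v$ means $zv_2=v_1$. With
$b=x\gamma z^{-1}$ the vector $xgv-pgv$ therefore equals
\[
P(\gamma)=bv_1-p\gamma v_2 .
\]

Fix a basis of $\Lie(S)$ which consists of eigenvectors of $\ad\nu$ and contains
$\nu$. For an element $Y$ of this basis with eigenvalue $k$ we put
$\xi_Y=\min\{1,|t|^{-k}\}Y$. Both $\xi_Y$ and $\Ad(z)\xi_Y=\min\{|t|^k,1\}Y$
are bounded independently of $t$. The derivative of
$s\mapsto P(\gamma\exp(s\xi_Y))$ at $s=0$ is
\[
P_Y(\gamma)=\min\{|t|^k,1\}\,bYv_1-\min\{1,|t|^{-k}\}\,p\gamma Yv_2 .
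\]

We claim that there are $c>0$ and $t_0$ such that
\begin{equation}\label{transversal}
\|P(\gamma)\|+\max_Y\|P_Y(\gamma)\|\ge2c
\qquad\forall x\in S,\ |t|\ge t_0,\ \gamma\in A_{C'}.
\end{equation}
Otherwise we may let $|t|\to\infty$ and pass to limits $b,\gamma\in S$ and
$v_1,v_2\in V_j\setminus\{0\}$ such that
\[
bv_1=p\gamma v_2,\qquad b\nu v_1=p\gamma\nu v_2,
\]
and such that $Yv_1=0$ whenever $k>0$ and $Yv_2=0$ whenever $k<0$. The subspace
of $V_j$ annihilated by all $Y$ with $k>0$ is $\nu$-stable. By irreducibility
and the Poincar\'e--Birkhoff--Witt theorem, every eigenvector of $\nu$ in this
subspace generates $V_j$ under the $Y$ with $k\le0$. Hence it belongs to the
largest eigenvalue $\lambda_+$ of $\nu$ on $V_j$. Thus $\nu v_1=\lambda_+v_1$.
Likewise $\nu v_2=\lambda_-v_2$ for the smallest eigenvalue $\lambda_-$. The two
equations above now give $\lambda_+=\lambda_-$. This is impossible, because
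$\nu$ acts on $V_j$ as a non-zero diagonalizable operator of trace zero. The
claim follows.

By the first estimate we may assume $\sigma\le c$. Due to \eqref{transversal}
it then suffices to bound the volume of each of the sets
\[
Z_Y=\{\gamma\in A_{C'}:\|P(\gamma)\|\le\sigma,\ \|P_Y(\gamma)\|\ge c\}.
\]
There is a fixed compact set $C_1$ with $A_{C'}\exp(s\xi_Y)\subset A_{C_1}$ for
$|s|\le1$, and $P$ is uniformly bounded on $A_{C_1}$. By the Cauchy estimates
there is a constant $s_0\in\,]0,1/2[$ such that
\[
\|P(\gamma\exp(s\xi_Y))-P(\gamma)\|\ge c|s|/2
\qquad\forall\gamma\in Z_Y,\ |s|\le2s_0 .
\]
Consequently, for every $\gamma\in S$ the set
$\{s\in\C:|s|\le s_0,\ \gamma\exp(s\xi_Y)\in Z_Y\}$ has diameter at most
$4\sigma/c$. It is empty unless $\gamma\in A_{C_1}$. Integrating its area over
$\gamma$, we get
\[
\pi s_0^2\vol(Z_Y)\le\pi(4\sigma/c)^2\vol(A_{C_1}),
\]
and \eqref{small} completes the proof.
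\end{proof}

\begin{theorem}\label{ray}
Let $D\subset S$ be an infinite discrete subset. Assume that there are a
direction $\nu$ and a number $a<1$ such that for every compact set $C\subset S$
\begin{equation}\label{ray-growth}
\#(D\cap Cr^\nu C)=O\big(r^{\delta(\nu)}(\log r)^a\big)\qquad(r\to\infty).
\end{equation}
Then $D$ is tame.
\end{theorem}

\begin{proof}
We may assume $a\ge0$. Finite sets also satisfy \eqref{ray-growth}. By
proposition~\ref{criterion} it is therefore enough to show that
\eqref{ray-growth} implies removability. Let $r$, $M$ and $p$ be given.

Write $p=k_1\exp(H(p))k_2$ with $k_1,k_2\in K$. For a highest weight vector
$v_0$ of norm one in a suitable $V_j$ we have $\exp(H(p))v_0=\|p\|v_0$. With
$g_0=k_2^{-1}$ and $\theta_0=k_1v_0$ we obtain
\[
\langle pg_0v_0,\theta_0\rangle=\|p\|>r\ge|\langle yg_0v_0,\theta_0\rangle|
\qquad\forall y\in B_r .
\]
We choose a $U$-fixed vector $v$ close to $v_0$ with a non-zero component in
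every $V_j$, and small compact neighbourhoods $\Gamma\subset S$ of $g_0$ and
$\Omega\subset V$ of $\theta_0$. For $(g,\theta)\in\Gamma\times\Omega$ we define
\[
s_t(y)=ygu(t)g^{-1},\qquad\ell(y)=\langle ygv,\theta\rangle .
\]
Then $\ell\circ s_t=\ell$, and condition $(i)$ of definition~\ref{def-adapted}
holds. We endow $\Gamma\times\Omega$ with the product of the Haar measure and
the Lebesgue measure.

The set $E_p$ is bounded, since $t\mapsto u(t)^{-1}$ is a non-constant
polynomial map. Let $x\ne p$. Then $p^{-1}x$ acts non-trivially on some $V_j$,
and this $V_j$ is spanned by the orbit of the component of $v$. Hence
$xgv\ne pgv$ for almost all $g$. Because
\[
\ell(x)-\ell(p)=\langle xgv-pgv,\theta\rangle
\]
and $D$ is countable, condition $(ii)$ holds almost everywhere.

It remains to verify \eqref{means}. We use lemma~\ref{spread} with
$C=\Gamma\cup M\Gamma$. Fix $t$ with $|t|\ge t_0$. If $t\in E_x$, then
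$g\in A(x,t)$, and thus $x\in Cu(t)C^{-1}$. By lemma~\ref{curve} and
\eqref{ray-growth} the number of $x\in D$ with the latter property is
$\ll|t|^{\delta(\nu)}(\log|t|)^a$. For each of them the parameters with
$t\in E_x$ have measure $\ll|t|^{-\delta(\nu)}$.

Those parameters for which in addition $|\ell(x)-\ell(p)|<\eta$ have measure
$\ll\eta|t|^{-\delta(\nu)}$. Indeed, where $\|xgv-pgv\|\le\sqrt\eta$, this is
the second estimate of lemma~\ref{spread}. For any other $g$, the vectors
$\theta\in\Omega$ with $|\ell(x)-\ell(p)|<\eta$ have measure $\ll\eta$.

We sum over $x$ and integrate over $t$. Since
\[
\int_{t_0\le|t|\le e^L}(\log|t|)^a\,d\omega(t)\ll L^{1+a},
\]
we obtain \eqref{means}. Now lemma~\ref{fatou} provides an adapted pair.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main} $(i)$]
By lemma~\ref{volume} there is a direction $\nu$ with
$\delta(\nu)=\alpha\chi(\nu)$. On $Cr^\nu C$ we have $\|x\|\ll r^{\chi(\nu)}$.
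Hence the bound for $n_D$ implies \eqref{ray-growth}.
\end{proof}

\begin{corollary}\label{cone}
Let $D\subset S$ be an infinite discrete subset. If some non-empty open cone in
$\fa^+$ contains none of the points $H(x)$ ($x\in D$), then $D$ is tame.
\end{corollary}

\begin{proof}
The cone contains a direction $\nu$. For every compact $C$ the set
$D\cap Cr^\nu C$ is empty when $r$ is large.
\end{proof}

\section{Non-tame sets of slow growth}

In this section $G$ is any closed connected complex Lie subgroup of $SL_N(\C)$
of dimension $d\ge1$, with a left Haar measure, and
$B_r=\{x\in G:\|x\|\le r\}$. The function
\[
\tau(x)=1+\log\|x\|
\]
is plurisubharmonic. We have $\tau\ge1$ and $\|x^{-1}\|\le\|x\|^{N-1}$.

\begin{proposition}\label{non-tame}
For every $A>d+1$ there are an infinite discrete set $D\subset G$ and a compact
set $C\subset G$ such that
\begin{equation}\label{density}
\#(D\cap E)\ll\vol(EC)\,\max_E\tau^A
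\end{equation}
for all non-empty compact $E\subset G$, and such that $D$ is not tame, even
after finitely many of its points are deleted.
\end{proposition}

We choose $D$ at random, as is usual for $\eps$-nets \cite{HW} and as was done
for Danzer sets by Solomon and Weiss \cite{SW}.

Fix $\eps\in\,]0,1[$ with
\begin{equation}\label{eps}
(1-\eps)A-5\eps>d+1 .
\end{equation}
Choose a Hermitian norm $|\cdot|$ on $\Lie(G)$, with open unit ball $\B$, such
that $\|w\|\le|w|$ and such that $\exp$ is biholomorphic on a neighbourhood of
$\bar\B$. For a holomorphic map $f$ from $\B$ or $G$ to $G$ let $Jf$ denote the
Jacobian determinant, computed in the left-invariant trivialization of the
tangent bundle of $G$. For $T\in\N$ let $\mathcal F_T$ be the set of all
injective holomorphic maps $f:\B\to G$ with
\[
\tau\circ f\le T,\qquad\tau(f(0))\ge T^{1-\eps},\qquad|Jf|\ge T^{-2\eps}.
\]

\begin{lemma}\label{net}
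There is a discrete set $D$ satisfying \eqref{density} such that, for all large
$T$ and all $f\in\mathcal F_T$, the image $f(\B)$ contains a point $x\in D$
with $\tau(x)\ge T^{1-\eps}/2$.
\end{lemma}

\begin{proof}
We first show that there is a constant $c$ such that for large $T$, for
$f\in\mathcal F_T$ and for $|w_0|\le1/4$
\begin{equation}\label{thick}
\{x\in G:\|x-f(w_0)\|\le e^{-cT}\}\subset f(\B).
\end{equation}
The map $w\mapsto f(w_0)^{-1}f(w_0+w)$ is bounded by $e^{NT}$ for $|w|<1/2$. Put
$\varrho=e^{-(N+1)T}$. By the Schwarz lemma
\[
F(w)=\exp^{-1}\big(f(w_0)^{-1}f(w_0+\varrho w)\big)
\]
is a well-defined self-map of $\B$ if $T$ is large. We have $F(0)=0$ and
$\Delta:=|\det F'(0)|\ge\varrho^dT^{-2\eps}$. Again by the Schwarz lemma
$\|F'(0)\|\le1$ and $|F(w)-F'(0)w|\le2|w|^2$. In particular
$|F'(0)w|\ge\Delta|w|$. Rouch\'e's theorem on the sphere $|w|=\Delta/4$ shows
that $F(\B)$ contains the ball of radius $\Delta^2/8$ around $0$. Since
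$\|f(w_0)^{-1}\|\le e^{NT}$, this implies \eqref{thick}.

On $\{|w|\le1/4\}$ a map $f\in\mathcal F_T$ is determined up to an error
$e^{-cT}$ by its Taylor coefficients of order $O(T)$, given with precision
$e^{-O(T)}$. There are $O(T^d)$ such coefficients, each of size at most
$e^{O(T)}$. Hence there are $\exp(O(T^{d+1}))$ maps $f_j\in\mathcal F_T$ such
that every $f\in\mathcal F_T$ differs from some $f_j$ by at most $e^{-cT}$ on
$\{|w|\le1/4\}$. By \eqref{thick} the image $f(\B)$ then contains
\[
E_j=\{f_j(w):|w|\le1/4,\ \tau(f_j(w))\ge T^{1-\eps}/2\}.
\]
The mean value inequality shows that $\tau\circ f_j\ge T^{1-\eps}/2$ on a
proportion at least $T^{-\eps}/2$ of the ball $\{|w|\le1/4\}$. As $f_j$ is
injective, $\vol(E_j)\gg T^{-5\eps}$.

Now let $C_0$ be a symmetric compact neighbourhood of $1$ in $G$, and let
$(x_i)$ be a maximal family for which the sets $x_iC_0$ are disjoint. The sets
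$x_iC_0^2$ form a locally finite cover of $G$, and $\tau\asymp\tau(x_i)$ on
$x_iC_0^2$. In each $x_iC_0^2$ we choose $\lceil\tau(x_i)^A\rceil$ points,
independently and uniformly at random. Let $D$ be the set of all these points.
If $x_iC_0^2$ meets $E$, then $x_iC_0\subset EC_0^3$. Therefore \eqref{density}
always holds, with $C=C_0^3$.

The probability that $D$ misses a given $E_j$ is at most
$\exp(-c'T^{(1-\eps)A-5\eps})$ for a constant $c'>0$. By \eqref{eps} the sum of
these probabilities over all $j$ and all large $T$ is finite. The
Borel--Cantelli lemma completes the proof.
\end{proof}

The next lemma uses a rescaling argument of the kind known from the lemmas of
Borel and Brody.

\begin{lemma}\label{rescale}
For all $m,T_0\in\N$ there is a number $R$ with the following property: If $h$
is an automorphism of $G$ with $|Jh(1)|\ge1/m$, then $h(B_R)\supset f(\B)$ for
some $T\ge T_0$ and some $f\in\mathcal F_T$.
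\end{lemma}

\begin{proof}
Define $\Phi_h=|Jh|\,(\tau\circ h)^\eps$. Let $\Phi_0\ge1$ be a large number,
to be chosen later depending only on $T_0$.

We claim that there is an $R_0$ such that $\max_{B_{R_0}}\Phi_h\ge\Phi_0$ for
every $h$ under consideration. Otherwise there are such automorphisms $h_k$
with $\Phi_{h_k}<\Phi_0$ on $B_k$. A subsequence of $(Jh_k)$ converges to a
bounded holomorphic function on $G$. By Liouville's theorem this is a constant,
of modulus at least $1/m$. Along this subsequence
$(\tau\circ h_k)^\eps\le2m\Phi_0$ holds eventually on every compact set. Hence a
further subsequence of $(h_k)$ converges to a bounded, and therefore constant,
map. This contradicts the convergence of the Jacobians to a non-zero constant.

Fix $h$, and write $\Phi=\Phi_h$ and $\eta(y)=\Phi(y)^{-1/(2d)}$. We start at a
point $y\in B_{R_0}$ with $\Phi(y)\ge\Phi_0$. As long as there is a $w$ with
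$|w|\le\eta(y)$ and $\Phi(y\exp w)>2\Phi(y)$, we replace $y$ by $y\exp w$. After
$j$ steps $\eta(y)\le2^{-j/(2d)}$. Hence all the points $y\exp w$ with
$|w|\le\eta(y)$ which occur lie in $B_R$, where
\[
R=R_0\exp\Big(\sum_{j\ge0}2^{-j/(2d)}\Big).
\]
As $\Phi$ is bounded on $B_R$, the process stops. We arrive at a point $y$ with
$\Phi(y)\ge\Phi_0$ and
\begin{equation}\label{doubling}
\Phi(y\exp w)\le2\Phi(y)\qquad\text{for }|w|\le\eta=\eta(y).
\end{equation}

Put $t=\tau(h(y))$ and $s=1/(4\log(3t))$. The pluriharmonic function
$\log|Jh(y\exp w)/Jh(y)|$ vanishes at $0$, and by \eqref{doubling} it is at
most $\log(2t)$ for $|w|\le\eta$. By Harnack's inequality on complex lines, its
modulus is at most $\frac{2s}{1-s}\log(2t)\le1$ for $|w|\le s\eta$. We define
\[
f(w)=h(y\exp(s\eta w))\quad(w\in\B),\qquad T=\lceil(2e)^{1/\eps}t\rceil .
\]
Then $f$ is injective, $f(\B)\subset h(B_R)$ and $\tau(f(0))=t\asymp T$. Using
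\eqref{doubling} once more, we get $\tau\circ f\le T$. Moreover
\[
|Jf|\asymp(s\eta)^d|Jh(y)|=s^dt^{-\eps}\Phi(y)^{1/2}.
\]
On the other hand the Cauchy estimates give $|Jf(0)|\le e^{O(T)}$. All implied
constants are independent of $h$ and $\Phi_0$. Thus $T$ is as large as we wish
if $\Phi_0$ is large. For large $T$ we have $t\ge T^{1-\eps}$ and
$|Jf|\ge T^{-2\eps}$, i.e., $f\in\mathcal F_T$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{non-tame}]
Let $D$ be as in lemma~\ref{net}. The property stated there persists if
finitely many points are deleted. By lemma~\ref{rescale}, for every $m\in\N$
there is an $R_m$ such that $h(B_{R_m})$ contains a point $x\in D$ with
$\|x\|\ge m$ whenever $h$ is an automorphism with $|Jh(1)|\ge1/m$. We define
\[
\zeta(x)=1+\max\{R_m:m\le\|x\|\}.
\]
Let $\phi$ be any automorphism. For large $m$ the above applies to
$h=\phi^{-1}$. We obtain a point $x\in D$ with $\|\phi(x)\|\le R_m<\zeta(x)$.
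Hence $D$ is not tame.
\end{proof}

Theorem~\ref{main} $(ii)$ follows by taking $E=B_r$ in \eqref{density} and
using the bound for $\vol(B_r)$ from lemma~\ref{volume}.

\begin{remark}
The same set satisfies $\#(D\cap Cr^\nu C)=O(r^{\delta(\nu)}(\log r)^A)$ for all
compact $C$ and all directions $\nu$. Thus the exponent $\delta(\nu)$ in
theorem~\ref{ray} is optimal for every direction.
\end{remark}

\begin{corollary}\label{sharp}
For a real number $s>0$ each of the following statements is equivalent to
$s\le\alpha$:
\begin{enumerate}
\item
Every infinite set $D\subset S$ with $\sum_{x\in D}\|x\|^{-s}<\infty$ is tame.
\item
$R_k=k^{1/s}$ is a threshold sequence for $S$.
\item
If $(x_k)$ and $(y_k)$ are sequences in $S$ without repetitions such that
$\|x_k\|\gg k^{1/s}$ and $\|y_k\|\gg k^{1/s}$, then there is an automorphism
$\phi$ of $S$ with $\phi(x_k)=y_k$ for all $k$.
\end{enumerate}
\end{corollary}

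\begin{proof}
All the sets in question satisfy $n_D(r)=O(r^s)$. For $s\le\alpha$ they are tame
by theorem~\ref{main} $(i)$. For $(iii)$ we use in addition that every injective
map between tame subsets of $S$ extends to an automorphism (\cite{W4},
Theorem~2.2).

For $s>\alpha$ the non-tame set constructed above satisfies
$\sum\|x\|^{-s}<\infty$. After deleting finitely many points the sum is less
than $1$. Then $n_D(k^{1/s})<k$ for all $k$. This disproves $(i)$ and $(ii)$.
Ordered by increasing norm, $D$ is a sequence with $\|x_k\|>k^{1/s}$. It is not
equivalent to a sequence with $\|y_k\|\ge k^{1/\alpha}$, because the latter is
tame.
\end{proof}

\section{The case $SL_n(\C)$}

Let $S=SL_n(\C)$ and $V=\C^n$. The chamber $\fa^+$ consists of the real diagonal
matrices of trace zero with entries $H_1\ge\dots\ge H_n$, and
\[
\chi(H)=H_1,\qquad\delta(H)=2\sum_{i<j}(H_i-H_j).
\]
It is the cone spanned by $\nu_1,\dots,\nu_{n-1}$, where $\nu_k$ has $k$ entries
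$1$ followed by $n-k$ entries $-k/(n-k)$. For $H=\sum s_k\nu_k$ with $s_k\ge0$
we find
\[
\chi(H)=\sum_ks_k,\qquad\delta(H)=2n\sum_kks_k .
\]
Hence $\alpha=2n(n-1)$. Integrating first over $s_{n-1}$, we obtain
\[
\vol(B_r)\ll\int_{s_k\ge0,\ \sum s_k\le\log r}e^{2n\sum ks_k}\,ds\ll r^\alpha .
\]
Thus proposition~\ref{non-tame}, with $d=n^2-1$, yields a non-tame set with
$n_D(r)=O(r^\alpha(\log r)^A)$ for every $A>n^2$. This completes the proof of
theorem~\ref{main}.

\begin{remark}
The extremal direction is $\nu_{n-1}=\mathrm{diag}(1,\dots,1,1-n)$. For it
lemma~\ref{curve} is elementary: If $Y$ is the nilpotent Jordan block of size
$n$, then the $k$-th exterior power of $u(t)=1+tY$ has degree $k$ for all
$k\le n-1$.
\end{remark}

\begin{corollary}\label{halves}
Let $c<n-1$. Then every infinite discrete subset of $SL_n(\C)$ whose elements
satisfy $\|x^{-1}\|\le\|x\|^c$ is tame.
\end{corollary}

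\begin{proof}
On $Cr^{\nu_{n-1}}C$ we have $\|x\|\asymp r$ and $\|x^{-1}\|\asymp r^{n-1}$. For
large $r$ this set contains no point of $D$, and theorem~\ref{ray} applies.
\end{proof}

Inversion is an automorphism of the manifold $SL_n(\C)$. Hence for $n\ge3$ the
inequalities $\|x^{-1}\|\le\|x\|$ and $\|x\|\le\|x^{-1}\|$ define two closed
sets which cover $SL_n(\C)$, and neither of them contains a non-tame infinite
discrete set.

\section{The case $\C^n$}

\begin{proposition}\label{cn}
Let $n\ge2$. An infinite discrete subset $D\subset\C^n$ is tame if
$n_D(r)=O(r^{2n}(\log r)^a)$ for some $a<1$. For every $A>n+1$ there is a
non-tame one with $n_D(r)=O(r^{2n}(\log r)^A)$.
\end{proposition}

\begin{proof}
The second statement is proposition~\ref{non-tame} for the group of translations
in $SL_{n+1}(\C)$.

For the first one we may assume $a\ge0$ and, after a translation, $0\notin D$.
As before, it suffices to show that the growth condition implies removability.
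Let $r$, $M$ and $p$ be given. In suitable unitary coordinates
$p=(\|p\|,0,\dots,0)$. We write $y=(y',y_n)\in\C^{n-1}\times\C$ and define
\[
s_t(y)=y+t(\xi,1),\qquad\ell(y)=\langle y'-y_n\xi,\theta\rangle ,
\]
where $\xi$ and $\theta$ vary in small compact neighbourhoods of $0$ and
$(1,0,\dots,0)$ in $\C^{n-1}$. Then $\ell(x)-\ell(p)=\langle P,\theta\rangle$
with $P=x'-p'-x_n\xi$. Conditions $(i)$ and $(ii)$ of
definition~\ref{def-adapted} hold for almost all $(\xi,\theta)$.

Let $t_0$ be large. If $t\in E_x$ and $|t|\ge t_0$, then $|t-x_n|\ll1$,
$\|P\|\ll1$ and $|t|\asymp|x_n|\asymp\|x\|$. Thus the contribution of $x$ to
$W(L,\infty)$ is $\ll\|x\|^{-2}$. It vanishes unless $1\le\|x\|\ll e^L$,
$|x_n|\asymp\|x\|$ and $\|P\|\ll1$. For such $x$ the set of $\xi$ with
$\|P\|\le\sigma$ has measure $\ll(\sigma/\|x\|)^{2n-2}$.

Hence $x$ contributes $\ll\|x\|^{-2n}$ to $\int W(L,\infty)$. Distinguishing
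the cases $\|P\|\le\sqrt\eta$ and $\|P\|>\sqrt\eta$ as in the proof of
theorem~\ref{ray}, we see that it contributes $\ll\eta\|x\|^{-2n}$ to
$\int W(L,\eta)$. By the growth condition, the sum of $\|x\|^{-2n}$ over all
$x\in D$ with $1\le\|x\|\ll e^L$ is $\ll L^{1+a}$. Thus lemma~\ref{fatou}
applies.
\end{proof}

\section{Open questions}

\begin{itemize}
\item
What is the supremum of all $a$ for which $n_D(r)=O(r^\alpha(\log r)^a)$ implies
tameness? By our results it lies in $[1,n^2]$ for $SL_n(\C)$ and in $[1,n+1]$
for $\C^n$.
\item
Is the critical exponent also given by the volume growth on the groups of
\cite{W4} and on the homogeneous spaces of \cite{D}?
\end{itemize}

\begin{thebibliography}{GKP}

\bibitem[B]{B} Ball, K.: The complex plank problem.
{\sl Bull. London Math. Soc.} {\bf 33}, 433--442 (2001).

\bibitem[D]{D} Dvorsky, A.: Tame discrete sets on affine semisimple homogeneous
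spaces. arXiv:2610.05479.

\bibitem[GKP]{GKP} Glazyrin, A.; Karasev, R.; Polyanskii, A.: Covering by planks
and avoiding zeros of polynomials. arXiv:2112.05382.

\bibitem[HW]{HW} Haussler, D.; Welzl, E.: $\eps$-nets and simplex range queries.
{\sl Discrete Comput. Geom.} {\bf 2}, 127--151 (1987).

\bibitem[H]{H} Helgason, S.: {\sl Groups and Geometric Analysis.}
Academic Press (1984).

\bibitem[L]{L} Lewis, D.R.: Finite dimensional subspaces of $L_p$.
{\sl Studia Math.} {\bf 63}, 207--212 (1978).

\bibitem[MV]{MV} Mirkovi\'c, I.; Vilonen, K.: Geometric Langlands duality and
representations of algebraic groups over commutative rings.
{\sl Ann. of Math.} {\bf 166}, 95--143 (2007).

\bibitem[OM]{OM} Ortega-Moreno, O.: The complex plank problem, revisited.
arXiv:2111.03961.

\bibitem[RR]{RR} Rosay, J.-P.; Rudin, W.: Holomorphic maps from $\C^n$ to $\C^n$.
{\sl Trans. Amer. Math. Soc.} {\bf 310}, 47--86 (1988).

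\bibitem[SW]{SW} Solomon, Y.; Weiss, B.: Dense forests and Danzer sets.
arXiv:1406.3807.

\bibitem[W1]{W1} Winkelmann, J.: Large discrete sets in Stein manifolds.
{\sl Math. Z.} {\bf 236}, 883--901 (2001).

\bibitem[W2]{W2} Winkelmann, J.: On tameness and growth conditions.
{\sl Documenta Math.} {\bf 13}, 97--101 (2008).

\bibitem[W3]{W3} Winkelmann, J.: Tame discrete subsets in Stein manifolds.
{\sl J. Aust. Math. Soc.} {\bf 107}, 110--132 (2019); arXiv:1708.02802.

\bibitem[W4]{W4} Winkelmann, J.: Tame discrete sets in algebraic groups.
arXiv:1901.08952.

\end{thebibliography}
\end{document}
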